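\documentclass[oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^{+}}
\newcommand{\Pk}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limit Laws for Monotonic Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limit laws of centered and rescaled sums of monotonically independent, identically distributed random variables, together with their domains of attraction. The limits are the translates of strictly stable laws, and an infinite dimensional family of laws which are reached with no rescaling. The Cauchy law attracts many more measures than it does in classical or free probability.
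\end{abstract}
\maketitle

\section{Introduction}

Let $x_1,x_2,\dots$ be selfadjoint random variables which are monotonically independent in the sense of Muraki [12], and which have a common distribution $\mu$. The distribution of $x_1+\dots+x_n$ is the $n$th power $\mu^{\triangleright n}$ of $\mu$ for \emph{monotonic convolution}. This operation is calculated as follows [11, 7]. For a probability measure $\mu$ on $\R$, define its \emph{transform} $F_\mu$ on the upper half-plane $\Cp$ by
\[
\frac1{F_\mu(z)}=\int\frac{d\mu(t)}{z-t}.
\]
Then $F_{\mu\triangleright\nu}=F_\mu\circ F_\nu$. A law is \emph{nondegenerate} if it is not a point mass. We say that $\mu$ is \emph{attracted} to a nondegenerate law $\nu$ if there are constants $a_n\in\R$ and $b_n>0$ such that the distribution of
\[
\frac{x_1+\dots+x_n-a_n}{b_n}
\]
converges weakly to $\nu$. For any notion of independence, a basic problem is to find all such $\nu$, and all $\mu$ attracted to them. For classical independence this is the theory of stable laws [8]. For free independence the limits are the freely stable laws, and Bercovici and Pata [3] showed that the domains of attraction are the classical ones.

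For monotonic independence the problem has been solved, as far as we know, only when $a_n=0$. Muraki [12] found the arcsine central limit, and Hasebe [9] described the strictly stable laws. Wang showed that these are the only limits with $a_n=0$ [15], and found the corresponding domain of the arcsine law [16]. Anshelevich and Williams [1] extended the Bercovici--Pata correspondence to powers $\mu_n^{\triangleright k_n}$, and Soong and Hasebe [14] proved that every limit of such powers is infinitely divisible.

The obstacle to centering is a feature which Bercovici [2] used to define multiplicative monotonic convolution: adding scalars to the variables destroys monotonic independence. Thus $a_n$ cannot be shared among the summands, and the centered sums are not described by convolution powers. When $\mu$ has nonzero mean, the results above give only a law of large numbers for $\mu^{\triangleright n}$.

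We will solve the problem in full (Theorem 2.1). There are exactly three cases.
\begin{enumerate}
\item If $\mu$ has a nonzero mean $m$, and a finite second moment on the half-line containing $m$, then the centered sums converge with $b_n=1$. The limit is a traveling wave, which we call a \emph{front}. It is not universal; together with $m$, it determines $\mu$.
\item If $\mu$ is in the classical strict domain of attraction of a stable law of index $\alpha\ne1$, then no centering is needed, and the limit is strictly stable.
\item In every other case of convergence the limit is a Cauchy law, and we give an explicit necessary and sufficient condition for this to happen.
\end{enumerate}
In particular, the correspondence with classical domains of attraction breaks down once centering is allowed. For instance, if $\mu$ has positive mean and $\mu((r,\infty))\sim r^{-\alpha}$ with $1<\alpha<2$, then the fluctuations of the sum have order $n^{2-\alpha}$ rather than $n^{1/\alpha}$, and their limit is a Cauchy law. The skewed stable laws of index one have no monotonic counterpart.

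As in [2], we use the composition semigroups of Berkson and Porta [5]. The main step is to show that, when $b_n\to\infty$, the transform of the limit intertwines two such semigroups, and that this is a very rigid property. The case $b_n=1$ is tied to backward iteration, and there we build on the work of Poggi-Corradini [13] and Ivrii [10].

\section{Transforms and Limit Laws}

Denote by $\Pk$ the set of analytic functions $A:\Cp\to\Cp\cup\R$. Convergence in $\Pk$ will always be locally uniform. A sequence in $\Pk$ which is bounded at one point has a convergent subsequence, and a member of $\Pk$ which takes a real value is constant. Hence $A_n(i)\to\omega\in\R$ implies $A_n\to\omega$. The Nevanlinna representation gives a number $A'(\infty)\ge0$ and a positive measure $\sigma_A$ such that
\begin{equation}\label{nev}
\begin{aligned}
\frac{A(z)-A(w)}{z-w}&=A'(\infty)+\int\frac{d\sigma_A(t)}{(t-z)(t-w)},\\
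\frac{\Im A(z)}{\Im z}&=A'(\infty)+\int\frac{d\sigma_A(t)}{|t-z|^2}.
\end{aligned}
\end{equation}
The number $A'(\infty)$ is the nontangential limit at infinity of $A(z)/z$ and of $A'(z)$; when positive, it is multiplicative under composition. If $A_n$ tends to a constant $\omega$, then $\sigma_{A_n}$ tends vaguely to $\pi^{-1}\Im\omega\,dt$. The Schwarz--Pick lemma yields
\begin{equation}\label{sp}
|A(w)-A(z)|\le4\eps\,\Im A(z)\quad\text{if}\quad|w-z|\le\eps\,\Im z,\quad\eps\le1/2.
\end{equation}
For $B\in\Pk$, the equation $d\phi_s/ds=B(\phi_s)$, $\phi_0=\id$, defines self-maps $\phi_s$ of $\Cp$ for all $s\ge0$ [5]. We call them the \emph{flow} of $B$. The convergence of Euler's method shows that
\begin{equation}\label{euler}
(\id+\tau_nB_n)^{\circ j_n}\to\phi_s
\end{equation}
if $B_n\to B$ in $\Pk$, $0<\tau_n\to0$, and $j_n\tau_n\to s<\infty$.

The transforms of probability measures are the functions $K\in\Pk$ with $K'(\infty)=1$, and weak convergence of probability measures is equivalent to convergence of their transforms (see [4, 14]). For a transform $K$ we have $K-\id\in\Pk$, and $K-\id$ is real only for point masses. We will often use the \emph{convergence of types} [8]: if $K_n$ are transforms, and both $K_n(z)$ and $K_n(c_n+\lambda_nz)/\lambda_n$, with $c_n\in\R$ and $\lambda_n>0$, converge to transforms of nondegenerate laws, then $c_n$ converges in $\R$ and $\lambda_n$ converges in $(0,\infty)$.

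Fix from now on a nondegenerate law $\mu$, and set $F=F_\mu$. Attraction to $\nu$ means that
\begin{equation}\label{conv}
H_n(z):=\frac1{b_n}F^{\circ n}(a_n+b_nz)\longrightarrow H(z):=F_\nu(z).
\end{equation}
We will use the functions
\[
p(z)=F(z)-z,\qquad P(z)=\int\frac{zt}{t-z}\,d\mu(t),
\]
which are $-z\eta_\mu(1/z)$ and $-z\psi_\mu(1/z)$ in the notation of [2]. Both map $\Cp$ into $\Cp$, and $p'(\infty)=P'(\infty)=0$. The measure $\sigma=\sigma_P$ is $d\sigma(t)=t^2\,d\mu(t)$. Since $P=z-z^2/F$, we have
\begin{equation}\label{pP}
\frac1{P(z)}=\frac1{p(z)}+\frac1z,\qquad
\frac{\Im P(z)}{|P(z)|^2}=\frac{\Im p(z)}{|p(z)|^2}+\frac{\Im z}{|z|^2}.
\end{equation}
Reflecting $\mu$ in the origin conjugates $F,p,P$ by $z\mapsto-\bar z$. Appeals to symmetry refer to this fact.

Two kinds of limits will occur. Let $0<\alpha\le2$, and let $C$ be such that $Cz^{1-\alpha}$ maps $\Cp$ into $\Cp$; powers are taken with $0<\arg z<\pi$. The flow of $Cz^{1-\alpha}$ at time one is the transform of the \emph{strictly stable} law $\nu_{\alpha,C}$ of [9], so that
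\[
F_{\nu_{\alpha,C}}(z)^\alpha=z^\alpha+\alpha C.
\]
For $\alpha=2$ these are arcsine laws. For $\alpha=1$ they are the Cauchy laws, the standard one having transform $z+i$. Next, we call a nondegenerate law $\nu$ a \emph{front for $\mu$ with speed} $m\in\R\setminus\{0\}$ if
\[
\mu\triangleright\nu=\nu\triangleright\delta_m\quad\text{and}\quad\lim_{k\to+\infty}\Im F_\nu(i+km)=1.
\]
The first condition says that $F(F_\nu(z))=F_\nu(z-m)$; convolution by $\mu$ simply translates $\nu$.

Finally, observe that $-\Re P(ir)=\int r^2t(r^2+t^2)^{-1}d\mu(t)$ is a truncated mean of $\mu$. For $r>0$, put $\xi(r)=r$ if this number is nonnegative, and $\xi(r)=-r$ otherwise. Let $I(r)$ be the closed interval with endpoints $0$ and $\xi(r)$, and set
\[
\beta(r)=\frac{\pi}{|P(ir)|}\int_{I(r)}t^2\,d\mu(t).
\]

\begin{thm}\label{main}
A nondegenerate law $\mu$ is attracted to some nondegenerate law if and only if it satisfies one of the following mutually exclusive conditions.
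\begin{enumerate}
\item[(F)] The law $\mu$ has a finite mean $m\ne0$, and $\int_{\{mt>0\}}t^2\,d\mu(t)<\infty$.
\item[(S)] For some $b_n>0$, the classical sums of independent variables with law $\mu$, divided by $b_n$, converge in law to a nondegenerate strictly stable law of index $\alpha\ne1$.
\item[(C)] As $r\to\infty$, we have
\begin{align}
P(i\lambda r)/P(ir)&\to1\quad\text{for every }\lambda>0,\tag{C1}\\
\beta(r)&\to\infty,\tag{C2}\\
P(\xi(r)+i\beta(r))/P(i\beta(r))&\to1.\tag{C3}
\end{align}
\end{enumerate}
In case {\rm(F)} one can take $b_n=1$ and $a_n\sim nm$, and the limit is a front for $\mu$ with speed $m$. In case {\rm(S)} one can take $a_n=0$ and the classical $b_n$, and the limit is a law $\nu_{\alpha,C}$. In case {\rm(C)} we have $b_n\to\infty$, and the limit is a Cauchy law. The possible limits are precisely the fronts and the translates of the laws $\nu_{\alpha,C}$, $0<\alpha\le2$.
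\end{thm}

The proof is completed in Section 5. It starts from the observation that an orbit which gains little height moves with nearly constant velocity. A closely related estimate appears in [14].

\begin{lem}\label{steps}
Let $z_k=F^{\circ k}(z_0)$, and assume that $\Im z_{n+1}\le(1+\eps)\Im z_0$. Then
\[
\left|\frac{p(z_k)}{p(z_0)}-1\right|\le\eps,\quad0\le k\le n.
\]
\end{lem}

\begin{proof}
Apply \eqref{nev} and the Cauchy--Schwarz inequality to $A=F^{\circ k}-\id$:
\[
\left|\frac{p(z_k)}{p(z_0)}-1\right|^2=\left|\frac{A(z_1)-A(z_0)}{z_1-z_0}\right|^2\le\left(\frac{\Im z_k}{\Im z_0}-1\right)\left(\frac{\Im z_{k+1}}{\Im z_1}-1\right).
\]
Each factor is at most $\eps$, because $\Im z_k$ increases with $k$.
\end{proof}

\section{Bounded Norming Constants}

A \emph{backward orbit} is a sequence $(w_k)_{k\ge0}$ in $\Cp$ such that $F(w_{k+1})=w_k$.

\begin{thm}\label{front}
The following conditions are equivalent.
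\begin{enumerate}
\item[(a)] For some $n_j\to\infty$, suitable translates of the laws $\mu^{\triangleright n_j}$ form a tight family.
\item[(b)] There is a backward orbit with $\inf_k\Im w_k>0$.
\item[(c)] The law $\mu$ satisfies {\rm(F)}.
\item[(d)] There is a front for $\mu$.
\end{enumerate}
For an orbit as in {\rm(b)}, $\Re w_n/n$ tends to the mean $m$ of $\mu$, and $F^{\circ n}(\Re w_n+z)$ tends to the transform of a front for $\mu$ with speed $m$. Every front for $\mu$ is obtained in this way.
\end{thm}

For orbits with bounded hyperbolic steps, the convergence of $F^{\circ n}(\Re w_n+z)$ and the functional equation of the limit are due to Poggi-Corradini [13]; we include the short argument. Ivrii [10] proved a two-sided analogue of the equivalence of (b) and (c) for inner functions, in which the condition amounts to finite variance and nonzero mean.

\begin{proof}
Assume (a), so that $F^{\circ n}(a_n+z)$ tends to a transform $K$ along a subsequence. Since $F\circ K$ is a transform, there is $y>0$ with $\Im F(K(iy))<3y/2$. For large $n$ in the subsequence, Lemma \ref{steps} shows that the orbit $z_k=F^{\circ k}(a_n+iy)$ satisfies $|p(z_k)|\le3|p(z_n)|$ for $k\le n$. As $z_n\to K(iy)$, the steps of these orbits are uniformly bounded. For fixed $k$, the points $z_{n-k}$ therefore stay in a compact subset of $\{\Im z\ge y\}$. A diagonal argument gives (b).

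Assume (b), and write $w_k=a_k+iy_k$, so that $y_k\downarrow y>0$. By Lemma \ref{steps}, $p(w_k)/p(w_j)\to1$ as $j\ge k\to\infty$. Thus $p(w_k)=w_{k-1}-w_k$ has a finite limit $-m\ne0$, which is real because $\sum\Im p(w_k)<\infty$. By symmetry, assume that $m>0$. Since $w_k\sim km$, \eqref{pP} gives $P(w_k)\to-m$ and $\sum\Im P(w_k)<\infty$. Hence
\[
\int\sum_k|t-w_k|^{-2}\,t^2\,d\mu(t)<\infty.
\]
The sum is bounded below by a positive constant for $t\ge0$, and by a positive multiple of $(1+|t|)^{-1}$ for $t<0$. So $\int_0^\infty t^2\,d\mu$ and $\int|t|\,d\mu$ are finite, and
\begin{equation}\label{mean}
P(z)=-\int t\,d\mu(t)+\int\frac{d\sigma(t)}{t-z}.
\end{equation}
The last integral tends to zero along $(w_k)$ by dominated convergence. Thus $m$ is the mean of $\mu$, and (c) holds.

Still assuming (b), set
\[
H_n(z)=F^{\circ n}(a_n+z),\qquad K_{n,j}(z)=F^{\circ j}(a_{n+j}+z)-a_n.
\]
The sequence $H_n$ is relatively compact, since $H_n(iy_n)=w_0$. The function $K_{n,j}-\id\in\Pk$ equals $i(y_n-y_{n+j})$ at $iy_{n+j}$, so $K_{n,j}\to\id$ as $n\to\infty$, uniformly in $j$. The identity $H_{n+j}=H_n\circ K_{n,j}$ shows now that $H_n$ has only one limit point $H$. Letting $j\to\infty$ along a subsequence, we also obtain $H=H_n\circ K_n$, where $K_n-\id\in\Pk$ and $K_n(iy)=iy_n$. Therefore
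\[
1\le H'(\infty)=K_n'(\infty)\le y_n/y\to1,
\]
and $H$ is the transform of a probability measure $\nu$. From $F(H_n(z))=H_{n+1}(z+a_n-a_{n+1})$ we get $F(H(z))=H(z-m)$. From $H_n(w_{n+k}-a_n)=w_k$ we get $H(iy+km)=w_k$. Thus $\Im(H-\id)$ is positive at $iy+km$, and it tends to zero there. By Harnack's inequality it also tends to zero at $i+km$. So $\nu$ is a front, and both (a) and (d) hold.

Assume (c), with $m>0$. By \eqref{mean} and \eqref{pP}, we can fix $y$ so large that $|P+m|\le m/2$ and $|p+m|\le m/2$ in $Q=\{\Re z\ge0,\ \Im z\ge y\}$. Then $\Im p\le9\Im P$ in $Q$. The orbit $z_k$ of $a+iy$, $a>0$, moves to the left by at least $m/2$ at each step, until it leaves $Q$ at some time $N$. We have $-3m/2\le\Re z_N<0$, and
\[
\log\frac{\Im z_N}y\le\sum_{k<N}\frac{\Im p(z_k)}{\Im z_k}\le9\int\sum_{k<N}\frac{d\sigma(t)}{(t-\Re z_k)^2+y^2}.
\]
Uniformly in $a$, the last sum is $O(1)$ for $t\ge0$ and $O((1+|t|)^{-1})$ for $t<0$. So $z_N$ stays bounded as $a\to\infty$, while $N\to\infty$. The steps are bounded, and a diagonal argument applied to $z_{N-k}$ gives (b).

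Finally, let $\nu$ be a front with speed $m$. Then $w_k=F_\nu(i+km)$ satisfies (b). The functions $F_\nu(z+nm)-\Re w_n-z$ belong to $\Pk$ and tend to zero at $i$, hence everywhere. With $H_n$ and $H$ as above, we conclude that $F_\nu(z)=H_n(F_\nu(z+nm)-\Re w_n)\to H(z)$.
\end{proof}

By convergence of types, the front for $\mu$ is unique up to translation. Since $F=F_\nu(F_\nu^{-1}-m)$ locally, different laws with the same mean have different fronts.

If $\mu$ has compact support, mean $m\neq0$, and variance $s^2$, then $p(z)=-m-s^2/z+O(z^{-2})$. It follows that $w_k=km+O(\log k)$, and then that $w_k-w_{k-1}=m+s^2/(km)+O(k^{-2}\log k)$. Consequently
\[
x_1+\dots+x_n-nm-\frac{s^2}{m}\log n
\]
converges in distribution, even though its variance is $ns^2$.

One front can be calculated explicitly. Let $F$ be the flow of $z/(1-z)$ at time one, so that $\mu$ is the monotonic Poisson law with $m=s^2=1$. The function $u(z)=z-\log z$ satisfies $u\circ F=u-1$, and hence $u(F^{\circ n}(n+\log n+z))\to z$. The front has $F_\nu^{-1}(z)=z-\log z$, so it is a totally skewed \emph{freely} stable law of index one [4].

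\section{Unbounded Norming Constants}

Given $a_n\in\R$ and $b_n,v_n>0$, define $H_n$ as in \eqref{conv}, and set
\begin{gather*}
L_n=\frac{a_n}{b_n},\qquad\tau_n=\frac{v_n}{b_n},\qquad A_n(z)=\frac{p(b_nz)}{v_n},\qquad B_n(z)=A_n(L_n+z),\\
f_n=\id+\tau_nA_n,\qquad g_n=\id+\tau_nB_n.
\end{gather*}
The maps $f_n$ and $g_n$ are affine conjugates of $F$, and
\[
H_n(z)=f_n^{\circ n}(L_n+z)=L_n+g_n^{\circ n}(z).
\]
Thus $H_n\circ g_n=f_n\circ H_n$, or equivalently
\begin{equation}\label{inter}
\frac{H_n(z+\tau_nB_n(z))-H_n(z)}{\tau_n}=A_n(H_n(z)).
\end{equation}

For the rest of this section, assume that \eqref{conv} holds with $\nu$ nondegenerate and $b_n\to\infty$, and take $v_n=|p(ib_n)|$. Then $\tau_n\to0$ and $|A_n(i)|=1$. So the sequence $A_n$ is relatively compact, and $f_n\circ H_n\to H$. Comparing $f_n\circ H_n$ with $H_{n+1}$ by convergence of types, we find that
\begin{equation}\label{slow}
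b_{n+1}/b_n\to1,\qquad(a_{n+1}-a_n)/b_n\to0.
\end{equation}
Given $0<\eps<1$, we have $\Im H(iy)<(1+\eps)y$ for large $y$. For such $y$, and for large $n$, Lemma \ref{steps} shows that the points $z_k=f_n^{\circ k}(L_n+iy)$ satisfy
\begin{equation}\label{unif}
|A_n(z_k)-B_n(iy)|\le\eps|B_n(iy)|,\quad0\le k\le n.
\end{equation}
Since $z_n\to H(iy)$, the case $k=n$ shows that the sequence $B_n$ is relatively compact as well.

\begin{lem}\label{flow}
Assume that $A_n\to A$, $B_n\to B$, and $n\tau_n\to T\in[0,\infty]$ along a subsequence, and let $\phi_s$ be the flow of $B$. Then $T>0$, $B\ne0$, $B'(\infty)=0$, and
\begin{equation}\label{AB}
A\circ H=BH'.
\end{equation}
Moreover, for every $s\ge0$ there are $\lambda_s>0$ and $c_s\in\R$ such that
\begin{equation}\label{type}
H(\phi_s(z))=\lambda_sH\left(\frac{z-c_s}{\lambda_s}\right),
\end{equation}
and $b_{n+j_n}/b_n\to\lambda_s$ along the subsequence whenever $j_n\ge0$ and $j_n\tau_n\to s$.
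\end{lem}

\begin{proof}
Equation \eqref{AB} is the limit of \eqref{inter}, and it shows that $B\ne0$. If $T=0$, then $g_n^{\circ n}\to\id$ by \eqref{euler}, so $\Im H(z)=\Im z$ and $\nu$ is degenerate. Thus $T>0$. Since $g_n$ increases imaginary parts, we have $\Im z\le\Im\phi_s(z)\le\Im H(z)$ for $s<T$. Hence $\phi_s'(\infty)=1$ for $s<T$, and by composition for all $s$. The inequality $\Im\phi_s(z)\ge e^{sB'(\infty)}\Im z$ then gives $B'(\infty)=0$. We see also that $H\circ\phi_s$ is the transform of a nondegenerate law. It is the limit of
\[
H_n(g_n^{\circ j_n}(z))=F^{\circ(n+j_n)}(a_n+b_nz)/b_n.
\]
Since $H_{n+j_n}\to H$, the remaining assertions follow from convergence of types.
\end{proof}

Equation \eqref{type} can be solved completely.

\begin{prop}\label{rigid}
In the setting of Lemma \ref{flow}, assume that $B$ is not a real constant. Then there are $\alpha\in(0,2]$, $c\in\R$, $\theta>0$, and $C$ with $|C|=1$, such that
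\[
B(z)=C(z+c)^{1-\alpha},\qquad A(z)=Cz^{1-\alpha},\qquad H(z)^\alpha=(z+c)^\alpha+\alpha\theta C,
\]
and $\lambda_s^\alpha=1+s/\theta$. We also have
\begin{equation}\label{ident}
H(z)/H'(z)-z=c+\alpha\theta C(z+c)^{1-\alpha}.
\end{equation}
\end{prop}

\begin{proof}
The pair $(\lambda_s,c_s)$ is unique and continuous in $s$, by convergence of types. The partial derivatives of $(\lambda,c)\mapsto\lambda H((z-c)/\lambda)$ at $(1,0)$ are $H-zH'$ and $-H'$. They are linearly independent over $\R$, since otherwise $H$ would be a real translation. After composing this map with two suitable real or imaginary parts of point evaluations, we can apply the inverse function theorem. It shows that $(\lambda_s,c_s)$ is smooth for small $s\ge0$. A dot will denote the derivative in $s$.

Put $K_s=H\circ\phi_s$. The semigroup property gives $\dot K_s=BK_s'$. Differentiating the right side of \eqref{type}, we obtain
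\[
(B+k_sz+l_s)K_s'=k_sK_s,\qquad k_s=\dot\lambda_s/\lambda_s,\quad l_s=\dot c_s-k_sc_s.
\]
If $k_0=0$, then $B=-l_0$ is real. So $k_s\ne0$ for small $s$, and
\[
Y_s:=K_s/K_s'=z+d_s+u_sB,
\]
where $u_s=1/k_s$ and $d_s=l_s/k_s$ are real and smooth. From $\dot K_s=BK_s'$ we calculate $\dot Y_s=BY_s'-B'Y_s$, that is,
\begin{equation}\label{ode}
(z+d_s)B'=(1-\dot u_s)B-\dot d_s.
\end{equation}

We claim that $d_s$ is constant for small $s$. Otherwise, subtracting two instances of \eqref{ode} gives $B'=\gamma B+\gamma'$ with real $\gamma,\gamma'$. A nonconstant solution is either affine, or the sum of a real constant and a multiple of $e^{\gamma z}$. Neither is compatible with $B\in\Pk$ and $B'(\infty)=0$. So $B$ is a nonreal constant, and then \eqref{ode} forces $\dot d_s=0$, a contradiction.

Set $c=d_0$ and $\alpha=\dot u_0$. Now \eqref{ode} gives $B=C(z+c)^{1-\alpha}$, and the conditions $B\in\Pk$, $B'(\infty)=0$ give $0<\alpha\le2$. With $\theta=u_0/\alpha$, the formula for $Y_0$ is \eqref{ident}. Integrating it and using $H'(\infty)=1$, we obtain the formula for $H^\alpha$. On the ray $z=-c+iy$ the function $B$ has a constant argument in $(0,\pi)$, and $H(z)-z-c\sim\theta B(z)$ as $y\to\infty$. Therefore $\theta>0$. Equation \eqref{AB} gives $A(z)=Cz^{1-\alpha}$, so $|C|=1$. Finally, $(\phi_s(z)+c)^\alpha=(z+c)^\alpha+\alpha sC$. Thus $K_s$ is obtained from $H$ by replacing $\theta$ with $\theta+s$, and this gives the value of $\lambda_s$.
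\end{proof}

We must still rule out different behavior along different subsequences.

\begin{thm}\label{stable}
Assume that \eqref{conv} holds with $b_n\to\infty$, and that $\nu$ is neither degenerate nor a Cauchy law. Then $\nu$ is a translate of a law $\nu_{\alpha,C'}$ with $\alpha\ne1$, and
\begin{equation}\label{boole}
np(b_nz)/b_n\to C'z^{1-\alpha}.
\end{equation}
\end{thm}

\begin{proof}
Consider a limit point $(A,B)$ of $(A_n,B_n)$. If $B$ is a real constant, then \eqref{AB} and $|A(i)|=1$ determine $A$ up to sign. Otherwise Proposition \ref{rigid} applies with $\alpha\ne1$, and \eqref{ident} shows that $H$ determines $\alpha,c,\theta$, and $C$. So the sequence $A_n$ has at most three limit points. Observe that
\begin{equation}\label{resc}
A_{n'}(z)=\frac{A_n(\lambda z)}{|A_n(i\lambda)|},\qquad\frac{\tau_n}{\tau_{n'}}=\frac{\lambda}{|A_n(i\lambda)|},\qquad\text{where }\lambda=\frac{b_{n'}}{b_n}.
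\end{equation}
By \eqref{slow} we have $A_{n+1}-A_n\to0$. Hence the whole sequence $A_n$ converges to a function $A$. Also by \eqref{slow}, for every $\lambda>1$ we can choose $n'>n$ so that $b_{n'}/b_n\to\lambda$. Thus $A(\lambda z)=|A(i\lambda)|A(z)$.

Suppose that some limit point $B$ is a real constant. Then
\[
|A(iy)|\,A(H(iy)/y)=A(H(iy))=BH'(iy)\to B
\]
as $y\to\infty$. Since $H(iy)/y\to i$, the number $A(i)$ is real. So $A$ is constant, and so is $H'$ by \eqref{AB}. This is excluded by the hypothesis on $\nu$.

Proposition \ref{rigid} therefore applies to every limit point, always with the same constants. By \eqref{resc}, $j_n\tau_n\to s$ implies $\tau_n/\tau_{n+j_n}\to\lambda_s^\alpha=1+s/\theta$, along any subsequence. In other words,
\[
\frac1{\tau_{n+j}}=\frac1{\tau_n}+\frac j\theta+o\left(\frac1{\tau_n}\right)\quad\text{uniformly for }0\le j\le\frac1{\tau_n}.
\]
Add these relations along a sequence $n_{k+1}=n_k+\lfloor1/\tau_{n_k}\rfloor$, with $n_0$ large. The errors are $o(n_{k+1}-n_k)$, so $1/\tau_{n_k}\sim n_k/\theta$. One more application, with $n_k\le n_k+j\le n_{k+1}$, shows that $n\tau_n\to\theta$. This gives \eqref{boole} with $C'=\theta C$.
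\end{proof}

Relation \eqref{boole} says that the Boolean convolution powers of $\mu$, dilated by $1/b_n$, converge to the law with transform $z+C'z^{1-\alpha}$. By [3, Theorem 6.3], Boolean powers converge if and only if the corresponding classical powers converge to the infinitely divisible law with the same L\'evy--Khintchine pair. In this correspondence, the functions $C'z^{1-\alpha}$ give exactly the nondegenerate classical strictly stable laws of index $\alpha$. Thus (S) is equivalent to \eqref{boole} with $\alpha\ne1$. Conversely, \eqref{boole} and \eqref{euler} imply $F^{\circ n}(b_nz)/b_n\to F_{\nu_{\alpha,C'}}(z)$, as is known from [1].

\section{The Domain of Attraction of the Cauchy Law}

We keep the notation introduced before \eqref{inter}, with $a_n,b_n,v_n$ arbitrary for the moment. Set $P_n(z)=P(b_nz)/v_n$. The measure of $P_n$ is $\sigma_n(E)=\sigma(b_nE)/(b_nv_n)$, and \eqref{pP} becomes
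\begin{equation}\label{pPn}
\frac1{P_n}=\frac1{A_n}+\frac{\tau_n}z,\qquad\frac{\Im P_n}{|P_n|^2}=\frac{\Im A_n}{|A_n|^2}+\frac{\tau_n\Im z}{|z|^2}.
\end{equation}
The difficult case is $L_n\to\infty$, in which an orbit travels a long way at a bounded height. The next two lemmas show that the height it gains is about $\pi S_n$, where $S_n=\sigma_n([0,L_n])$.

\begin{lem}\label{pick}
Assume that $L_n\to+\infty$, $S_n$ is bounded, $P_n$ tends to a constant $\omega$, and $P_n(L_n+i)\to\omega$. Then $\omega$ is real, $\sigma_n(\{L_n\})\to0$, and the following statements hold.
\begin{enumerate}
\item[(a)] $\int|\kappa_n|\,d\sigma_n\to0$, where
\[
\kappa_n(t)=\frac1{t-L_n-i}-\frac1{t-i}=\frac{L_n}{(t-L_n-i)(t-i)}.
\]
\item[(b)] $|P_n(z)-\omega|\le S_n/\Im z+o(1)$, uniformly for $0\le\Re z\le L_n$, $1\le\Im z\le L_n$.
\item[(c)] $\int_0^{L_n}\Im P_n(x+iy)\,dx=\pi S_n+o(1)$ for every fixed $y\ge1$.
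\end{enumerate}
\end{lem}

\begin{proof}
Write $L=L_n$. The measures $\sigma_n$ tend vaguely to $\pi^{-1}\Im\omega\,dt$, and $S_n$ is bounded, so $\omega$ is real. Thus $\Im P_n(i)$ and $\Im P_n(L+i)$ tend to zero, and
\begin{equation}\label{ends}
\sigma_n([-R,R]\cup[L-R,L+R])\to0\quad\text{for every }R>0.
\end{equation}
Together with the bound on $S_n$, this gives
\begin{equation}\label{inside}
\int_{[-2,L+2]}\left(\frac1{|t-i|}+\frac1{|t-L-i|}\right)d\sigma_n(t)\to0.
\end{equation}
Outside $[-2,L+2]$ we have $|\arg\kappa_n|\le2\arctan(1/2)$, so $\Re\kappa_n\ge\frac35|\kappa_n|$. Since $\int\kappa_n\,d\sigma_n=P_n(L+i)-P_n(i)\to0$, (a) follows.

For (b), write
\[
P_n(z)-P_n(i)=\int\left(\frac1{t-z}-\frac1{t-i}\right)d\sigma_n(t).
\]
By \eqref{inside}, the interval $[0,L]$ contributes at most $S_n/\Im z+o(1)$. By (a), it suffices to bound the integrand by $4|\kappa_n(t)|$ elsewhere, that is, to show that
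\[
|z-i|\,|t-L-i|\le4L|t-z|,\quad t\notin[0,L].
\]
Note that $|z-i|\le|z|\le2L$. For $t>L$ we have $|t-L-i|\le|t-z|$. For $t<0$ the left side is at most $|z|(|t|+2L)\le2L(|t|+|z|)$, while $|t-z|\ge\max\{|t|,|z|\}$. This proves (b).

The integral in (c) equals $\int\Theta\,d\sigma_n$, where
\[
\Theta(t)=\int_0^L\frac{y\,dx}{(x-t)^2+y^2}.
\]
We have $\Theta\le\pi$ everywhere, and $\Theta\ge\pi-2y/R$ on $[R,L-R]$. If $t$ is at distance $d>0$ from $[0,L]$, then
\[
\Theta(t)\le\int_d^{d+L}\frac{2y\,du}{(u+1)^2}=\frac{2yL}{(d+1)(d+L+1)}\le2y|\kappa_n(t)|.
\]
Now (c) follows from (a) and \eqref{ends}.
\end{proof}

\begin{lem}\label{gain}
Let $\eps>0$ be smaller than a suitable absolute constant. Let $z_0,\dots,z_N$ be an orbit of $f_n$ such that $y=\Im z_0\ge\tau_n/\eps$, and
\[
|A_n(z_k)+1|\le\eps,\qquad\Im z_k\le(1+\eps)y,\qquad0\le k<N.
\]
Then, with absolute implied constants, $N\tau_n=(1+O(\eps))\Re(z_0-z_N)$ and
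\[
\Im z_N-y=(1+O(\eps))\int_{\Re z_N}^{\Re z_0}\Im P_n(x+iy)\,dx+O(\tau_n).
\]
\end{lem}

\begin{proof}
We have $\tau_n=(1+O(\eps))\Re(z_k-z_{k+1})$, which gives the first assertion. If $w=x+iy$ with $\Re z_{k+1}\le x\le\Re z_k$, then $|w-z_k|\le3\eps\Im z_k$. By \eqref{sp}, $A_n(w)=-1+O(\eps)$ and $\Im A_n(z_k)=(1+O(\eps))\Im A_n(w)$. Then \eqref{pPn} gives $P_n(w)=-1+O(\eps)$, and
\[
\Im A_n(z_k)=(1+O(\eps))\Im P_n(w)+O(\tau_ny/|w|^2).
\]
Integrate this in $x$ over $[\Re z_{k+1},\Re z_k]$ and sum over $k$. The result follows because $\Im z_N-y=\sum_{k<N}\tau_n\Im A_n(z_k)$ and $\int_\R y|w|^{-2}dx=\pi$.
\end{proof}

\begin{thm}\label{cauchy}
There are $a_n\in\R$ and $b_n\to\infty$ such that $H_n(z)\to z+i$ if and only if $\mu$ satisfies {\rm(C)}. In this case, with $R_n=|a_n+ib_n|$, we have
\begin{equation}\label{const}
b_n\sim\beta(R_n),\qquad a_n-ib_n\sim-nP(iR_n).
\end{equation}
\end{thm}

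\begin{proof}
Assume first that $H_n(z)\to z+i$ and $b_n\to\infty$, and take $v_n=|p(ib_n)|$. By Proposition \ref{rigid} and \eqref{AB}, every limit point of $(A_n,B_n)$ has the form $(\omega,\omega)$, where $\omega$ is a constant and $|\omega|=1$. By \eqref{pPn}, $P_n(z)$ and $P_n(L_n+z)$ then tend to $\omega$ as well. Every large $r$ is asymptotic to some $b_n$ by \eqref{slow}, and (C1) follows.

Let now $r$ run through any sequence tending to infinity. By \eqref{slow}, we can choose $n=n(r)\to\infty$ so that $r=R_n+o(b_n)$. It suffices to show that, along a subsequence, (C3) holds, and \eqref{const} holds with $r$ in place of $R_n$; this includes (C2). We may assume that $A_n,B_n\to\omega$ and $n\tau_n\to T\in(0,\infty]$.

If $T<\infty$, then $g_n^{\circ n}(z)\to z+T\omega$ by \eqref{euler}, so $L_n-i\to-T\omega$. Thus $T\Im\omega=1$ and $r/b_n\to T$. Since $\sigma_n\to\pi^{-1}\Im\omega\,dt$ vaguely,
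\[
\frac{\beta(r)}{b_n}=\frac{\pi\sigma_n(I(r)/b_n)}{|P_n(ir/b_n)|}\to T\Im\omega=1.
\]
The other assertions follow from $P_n\to\omega$.

Let $T=\infty$. Take a small $\eps>0$, and $y=2/\eps$. Adding the inequalities \eqref{unif} for $k<n$, we get
\[
|H_n(iy)-L_n-iy-n\tau_nB_n(iy)|\le\eps n\tau_n|B_n(iy)|.
\]
As $\eps$ is arbitrary, $L_n/(n\tau_n)\to-\omega$. So $\omega=\pm1$, and by symmetry we may assume that $\omega=-1$ and $L_n\to+\infty$. Then $r=a_n+o(b_n)$, and we may replace $a_n$ by $r$ without changing any of the limits. By \eqref{unif}, Lemma \ref{gain} applies to the orbit of $L_n+iy$, with $N=n$ and with $2\eps$ in place of $\eps$. Since $z_n\to i(y+1)$, it gives
\[
\int_0^{L_n}\Im P_n(x+iy)\,dx=1+O(\eps)+o(1).
\]
The left side is at least $\pi S_n/4$ when $L_n\ge y$. So $S_n$ is bounded, and Lemma \ref{pick} applies. Part (c) gives $\pi S_n\to1$, because $\eps$ is arbitrary, and part (b) gives $P_n(iL_n)\to-1$. Hence $\xi(r)=r$ eventually, and
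\[
\beta(r)/b_n=\pi S_n/|P_n(iL_n)|\to1.
\]
Also $a_n-ib_n\sim nv_n\sim-nP(ir)$. Finally, (C3) holds because $P_n(z)$ and $P_n(L_n+z)$ both tend to $-1$.

Conversely, assume (C). It suffices to show that every subsequence has a further subsequence along which suitable $a_n$ and $b_n\to\infty$ exist. Indeed, the L\'evy distance from the standard Cauchy law to the set of affine images of $\mu^{\triangleright n}$ then tends to zero, and the resulting $b_n$ tend to infinity by convergence of types.

The function $r/|P(ir)|$ is continuous and tends to infinity. So there are $r_n\to\infty$ such that $r_n=nv_n$ for large $n$, where now $v_n=|P(ir_n)|$. By (C1) and Vitali's theorem, we may assume that $P(r_nz)/v_n$ tends to a constant $\omega$ with $|\omega|=1$. If $\Im\omega>0$, take $a_n=0$ and $b_n=r_n$. Then $\tau_n=1/n$ and $A_n\to\omega$, so $H_n(z)\to z+\omega$ by \eqref{euler}. This is the transform of a Cauchy law, and an affine change makes it standard. By symmetry, it remains to treat $\omega=-1$.

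Consider arbitrary sequences $a_n\in[r_n/2,2r_n]$ and $b_n\sim\beta(a_n)$. We claim that
\begin{equation}\label{claim}
\pi S_n\to1,\quad L_n\to\infty,\quad P_n\to-1,\quad P_n(L_n+i)\to-1,\quad\tau_n\to0.
\end{equation}
We have $P_n(iL_n)=P(ia_n)/v_n\to-1$. Thus $\xi(a_n)=a_n$ eventually, and $\pi S_n\to1$. The inequality $S_n\le2L_n\Im P_n(iL_n)$ gives $L_n\to\infty$. Put $M_n=\max\{1,|P_n(i)|\}$. By (C1) and (C2), every limit point of $P_n/M_n$ is a constant $\omega'$. By (C3) and \eqref{sp}, $P_n(L_n+i)/M_n\to\omega'$ along the same subsequence. Lemma \ref{pick}(b), with $M_nv_n$ in place of $v_n$ and $z=iL_n$, shows that $-1/M_n\to\omega'$. So both $1/M_n$ and $|P_n(i)|/M_n$ tend to $|\omega'|$. For each $n$, one of these two numbers equals one. Hence $M_n\to1$ and $\omega'=-1$. Finally, $\tau_n\sim|P(ib_n)|/b_n\to0$, and \eqref{claim} is proved.

Fix a small $\eps>0$, and set $y=2/\eps$. By Lemma \ref{pick}(b) and \eqref{pPn}, for large $n$ we have $|A_n+1|\le\eps$ in the rectangle
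\[
0\le\Re z\le L_n,\qquad y\le\Im z\le y+2.
\]
The orbit $z_k=f_n^{\circ k}(L_n+iy)$ moves up and strictly to the left, until it leaves this rectangle at some time $N$; note that $\Re z_N\ge-2\tau_n$. Lemmas \ref{gain} and \ref{pick}(c) give $\Im z_N-y\le1+O(\eps)+o(1)<2$. So the orbit leaves through the left side, and the same lemmas give
\begin{equation}\label{exit}
\Re z_N<0,\qquad\Im z_N-y=1+O(\eps),\qquad N=(1+O(\eps))\,na_n/r_n
\end{equation}
for large $n$.

We now adjust $a_n$ so that the orbit meets the imaginary axis exactly at time $n$. Let $\Gamma_n$ be the set of pairs $(a,b)$ such that
\[
r_n/2\le a\le2r_n,\qquad\pi\sigma([0,a))/v_n\le b\le\pi\sigma([0,a])/v_n.
\]
This is the graph of a monotone function with its jumps filled in, so it is connected. The relation $\sigma_n(\{L_n\})\to0$ of Lemma \ref{pick}, used with $b_n=\beta(a_n)$, shows that the jumps are negligible compared with the values. Hence every sequence $(a_n,b_n)\in\Gamma_n$ satisfies $b_n\sim\beta(a_n)$. The conclusions of the preceding paragraph therefore hold at all points of $\Gamma_n$ when $n$ is large. By \eqref{exit}, the continuous function
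\[
(a,b)\mapsto\min_{0\le k\le n}\Re F^{\circ k}(a+iby)
\]
on $\Gamma_n$ is negative for $a=r_n/2$ and positive for $a=2r_n$. Choose $(a_n,b_n)$ to be one of its zeros. Then $N>n$, and since the real parts decrease, $\Re z_n=0$ and $N=n+1$. Thus
\[
H_n(iy)=z_n\in i[y+1/2,\,y+2].
\]
Pass to a subsequence along which $H_n\to H$. By \eqref{claim} and \eqref{pPn}, both $A_n$ and $B_n$ tend to $-1$, so \eqref{inter} gives $H'=1$. Hence $H(z)=z+ic$ with $c\ge1/2$, and it remains only to replace $b_n$ by $cb_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{conv}, with $\nu$ nondegenerate. If $b_n$ has a bounded subsequence, then condition (a) of Theorem \ref{front} holds. So (F) holds, and by convergence of types $\nu$ is a front for a dilate of $\mu$. If $b_n\to\infty$, then Theorem \ref{cauchy} gives (C) when $\nu$ is a Cauchy law, and Theorem \ref{stable} gives (S) otherwise. The converse statements are contained in Theorem \ref{front}, the last paragraph of Section 4, and Theorem \ref{cauchy}. The three cases exclude each other by convergence of types. Finally, every front is a limit by Theorem \ref{front}, and $\nu_{\alpha,C}$ is attracted to each of its translates.
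\end{proof}

For laws with nonzero mean, the whole answer reduces to one condition on a positive integral.

\begin{cor}\label{drift}
Let $\mu$ be nondegenerate with finite mean $m>0$, and set $V(r)=\int_{[0,r]}t^2\,d\mu(t)$. Then $\mu$ is attracted to a nondegenerate law if and only if
\begin{equation}\label{test}
\lim_{r\to\infty}\int\frac{t^2\,d\mu(t)}{|t-r|+V(r)}=0.
\end{equation}
If $V$ is bounded, this always holds, and the limit is a front. If $V$ is unbounded and \eqref{test} holds, the standard Cauchy law is the limit for some $a_n\sim nm$ and $b_n\sim\pi V(a_n)/m$.
\end{cor}

\begin{proof}
If $V$ is bounded, then (F) holds, and \eqref{test} follows by dominated convergence. Let $V$ be unbounded. Then (F) fails, and so does (S), which requires the mean to be zero or undefined. We have $P(ir)\to-m$ and $\beta(r)\sim\pi V(r)/m=o(r)$. So (C1) and (C2) hold, and (C3) says that $P(r+i\beta(r))\to-m$. By \eqref{mean}, this follows from \eqref{test}. Conversely, assume (C3). Apply Lemma \ref{pick}(a), with $a_n$ tending to infinity, $b_n=\beta(a_n)$, and $v_n=m$, to obtain
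\[
\int\left|\frac1{t-r-i\beta(r)}-\frac1{t-i\beta(r)}\right|d\sigma(t)\to0.
\]
Since $\int|t-i\beta(r)|^{-1}d\sigma(t)\to0$ by dominated convergence, \eqref{test} follows. The constants are given by \eqref{const}.
\end{proof}

For each $\delta>0$, the part of the integral in \eqref{test} with $|t-r|>\delta r$ tends to zero, because the mean is finite. The remaining part is at most $\sigma([r-\delta r,r+\delta r])/V(r)$. Therefore \eqref{test} holds whenever $V$ is regularly varying. In particular, if $m>0$ and $\mu((r,\infty))\sim cr^{-\alpha}$ with $c>0$ and $1<\alpha<2$, the limit is the standard Cauchy law for
\[
b_n=\frac{\pi c\alpha}{2-\alpha}\,m^{1-\alpha}\,n^{2-\alpha}.
\]
No regular variation is needed, however. Condition \eqref{test} also holds whenever $\mu$ has a density which is $o(1/(t^2\log t))$ as $t\to+\infty$, and many such laws belong to no classical domain of attraction. On the other hand, it fails for $\mu=2\sum_{k\ge1}3^{-k}\delta_{2^k}$, as one sees by taking $r=2^k$.

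We conclude with tails of index one. In classical and free probability, unequal tails of this kind lead to skewed stable limits. Here the skewness disappears.

\begin{cor}
Assume that $\mu((r,\infty))\sim c_+\ell(r)/r$ and $\mu((-\infty,-r))\sim c_-\ell(r)/r$, where $\ell$ is slowly varying and $c_\pm>0$. Then $\mu$ is attracted to the Cauchy law.
\end{cor}

\begin{proof}
Karamata's theorem and Potter's bounds [6] give $\sigma([0,r])\sim c_+r\ell(r)$, $\sigma([-r,0])\sim c_-r\ell(r)$, and then, by \eqref{nev},
\[
\frac{\Im P(ir)}{\ell(r)}\to\frac\pi2(c_++c_-),\qquad\frac{P(i\lambda r)-P(ir)}{\ell(r)}\to(c_--c_+)\log\lambda.
\]
If $c_+\ne c_-$, the second relation implies $|\Re P(ir)|/\ell(r)\to\infty$ by de Haan's theory [6, Section 3.7]. So (C1) holds in either case. The function $\beta(r)$ is comparable to $r\ell(r)/|P(ir)|$, and (C2) follows because $|P(ir)|$ is slowly varying.

The ratio $\beta(r)/r$ is bounded. Along sequences on which it stays away from zero, (C3) follows from (C1). Suppose that $\beta(r)/r\to0$, and let $z$ be $i\beta(r)$ or $\xi(r)+i\beta(r)$. Splitting the integral at $|t-\Re z|=\delta r$, we obtain
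\[
|P(z)-P(ir)|\le\int\frac{2r\,d\sigma(t)}{|t-z|\,|t-ir|}\le O(\delta)\frac{r\ell(r)}{\beta(r)}+O_\delta(\ell(r)).
\]
The right side is $(O(\delta)+o(1))|P(ir)|$. As $\delta$ is arbitrary, both values of $P(z)$ are asymptotic to $P(ir)$, and (C3) holds.
\end{proof}

\end{document}
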